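\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}

\newcommand{\BL}[1]{2^{[#1]}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}

\title{Partitioning a Boolean lattice of quadratic dimension\\ into copies of a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\BL{n}$ can be partitioned into copies of a poset $P$ whenever
$P$ has a greatest and a least element, $|P|$ is a power of $2$ and
$n \ge C|P|^2$. This is best possible up to the absolute constant $C$, and
improves Tomon's bound of order $|P|^8$. The same bound on $n$ gives optimal
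packings for every finite poset. We also show that $n \ge Cd^2\log^2(2d)$
suffices when $P$ embeds into $\BL{d}$. For each $P$ this determines the least
dimension of a partition up to a factor polylogarithmic in $|P|$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Boolean lattice} $\BL{n}$ consists of all subsets of
$[n]=\{1,\dots,n\}$, with inclusion as the order. A map $\phi$ from a poset $P$
to $\BL{n}$ is an \emph{embedding} if $\phi(x)\subset\phi(y)$ holds exactly when
$x\le y$, and its image is then a \emph{copy} of $P$. How large must $n$ be
before $\BL{n}$ splits into copies of a given poset?

No $n$ will do unless $|P|$ is a power of $2$ and $P$ has a greatest and a least
element. Lonc~\cite{Lonc} showed that for chains there is no further obstacle,
and conjectured the same for all posets. Gruslys, Leader and Tomon~\cite{GLT}
proved this conjecture, with $n=2^{|P|^{O(1)}}$. Tomon~\cite{TomonPacking} then
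lowered the dimension to $O(|P|^8)$. More precisely, his bound is
$O(\dim(P)^4|P|^4)$, where $\dim(P)$ is the Dushnik--Miller dimension. For
chains the correct order of magnitude is $|P|^2$, also by a result of
Tomon~\cite{TomonChains}.

We show that, up to a constant factor, no poset needs more room than a chain of
the same size.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds. If $P$ is a
poset with a greatest and a least element, $|P|$ is a power of $2$ and
$n\ge C|P|^2$, then $\BL{n}$ has a partition into copies of $P$.
\end{thm}

For other posets one can ask for a packing that misses as few points as
possible. Write $T_n=\BL{n}\sm\{\es,[n]\}$. Settling a second conjecture of Lonc
and a question from~\cite{GLT}, Tomon~\cite{TomonPacking} proved that for any
finite $P$ and large $n$ there are $\lfloor|T_n|/|P|\rfloor$ disjoint copies of
$P$ in $T_n$; see~\cite{TomonAlmost} for an earlier partial result. His proof
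uses absorbers whose dimension is at least exponential in $|P|$.

Our method gives a quadratic bound here too, and it gives much more when $P$
fits into a small Boolean lattice. The \emph{$2$-dimension} of $P$ is the least
$d$ such that $P$ embeds into $\BL{d}$, and the \emph{height} $h$ of $P$ is the
size of its largest chain. Mapping $x$ to $\{y:y\le x\}$ shows that $d\le|P|$.
Also $|P|\le2^d$ and $h\le d+1$. Call $X$ a \emph{host} for $P$ in $\BL{n}$ if
$T_n\subset X\subset\BL{n}$, where $\es\in X$ is allowed only if $P$ has a least
element, and $[n]\in X$ only if $P$ has a greatest element. We write $\log$ for
the logarithm to base $2$.

\begin{thm}\label{thm:general}
There is an absolute constant $C$ such that the following holds. Let $P$ be a
poset of size $p\ge2$, height $h$ and $2$-dimension $d$, and let
\[
 n\ge C\min\{p,\ d+h\log(2d)\}^2 .
\]
Then every host $X$ for $P$ in $\BL{n}$ contains $\lfloor|X|/p\rfloor$ disjoint
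copies of $P$.
\end{thm}

Theorem~\ref{thm:main} follows by taking $X=\BL{n}$. The second term in the
minimum gives the bound $O(d^2\log^2(2d))$ for every poset, and $O(d^2)$ for
posets of bounded height. This can be as small as polylogarithmic in $p$. For
instance, an antichain with a greatest and a least element added needs only
$n=O(\log^2p)$. In the other direction, a partition always requires
$n\ge d^2/(2\ln(2p))$.

Section~\ref{sec:overview} states three lemmas and derives
Theorem~\ref{thm:general} from them. The first lemma concerns only the binomial
distribution and is proved in Section~\ref{sec:profiles}. The other two turn it
into packings and are proved in Section~\ref{sec:packings}. Lower bounds and two
questions are in Section~\ref{sec:final}.

\section{Overview of the proof}\label{sec:overview}

Throughout, `$n$ is large' means that $n$ exceeds an absolute constant, and all
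constants in asymptotic notation are absolute. We write $y=(1\pm\eta)y'$ for
$|y-y'|\le\eta y'$. The $\ell$-element sets form \emph{level} $\ell$, and
$b_n(\ell)=2^{-n}\binom n\ell$.

\subsection{Profiles}

As in~\cite{GLT}, we begin with a fractional problem which records only the
levels that a copy of $P$ occupies. One can stretch a copy by adding to its
members an increasing sequence of sets of new coordinates. This suggests the
following definition.

Let $W_n=\{\ell\in\Z:n/4\le\ell\le3n/4\}$. Given a function $a:P\to\Z$, an
\emph{$a$-profile} is a function $\tau:P\to W_n$ such that
\[
 \tau(x)-a(x)\le\tau(y)-a(y)\qquad\text{whenever }a(x)\le a(y).
\]
A \emph{weight function} $w$ assigns a non-negative real number to each profile.
We write $|w|$ for the total weight, and put
\[
 N_w(\ell)=\sum_\tau w(\tau)\,|\{x\in P:\tau(x)=\ell\}| .
\]
Thus $\sum_\ell N_w(\ell)=|P||w|$.

\begin{lem}\label{lem:profiles}
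Let $n$ be large, let $P$ be a non-empty set of size $p\le2^{\sqrt n}$, and let
$a:P\to\{0,\dots,s\}$, where $s\le\sqrt n/5$. Suppose that
$(1-1/n)b_n(\ell)\le\beta(\ell)\le b_n(\ell)$ for $0\le\ell\le n$. Then some
weight function $w$, supported on at most $pn$ of the $a$-profiles, satisfies
\[
 \beta(\ell)-e^{-n/10}\le N_w(\ell)\le\beta(\ell)\qquad(0\le\ell\le n).
\]
\end{lem}

So a pattern of levels whose spread is a small multiple of $\sqrt n$ can be made
to cover the binomial distribution almost exactly, however unevenly the elements
of $P$ lie within it.

\subsection{From weights to packings}

We round these weights in two ways. In both of the next lemmas, $n$ is large,
$P$ is a poset of size $p\ge2$, height $h$ and $2$-dimension $d$, and $X$ is a
host for $P$ in $\BL n$.

\begin{lem}\label{lem:cubes}
If $d+h\log n\le\sqrt n/60$, then $X$ contains $\lfloor|X|/p\rfloor$ disjoint
copies of $P$.
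\end{lem}

To prove this we replace each element of $P$ by a subcube of dimension
$O(\log n)$, so that any choice of one point per subcube is a copy of $P$. We
place $\lfloor|X|/p\rfloor$ such configurations at random and find all the points
by one application of Hall's theorem. For tall posets this loses a logarithm,
which the next lemma avoids.

\begin{lem}\label{lem:chains}
If $p\le\sqrt n/2000$, then $X$ contains $\lfloor|X|/p\rfloor$ disjoint copies
of $P$.
\end{lem}

Here we first decide at random which role each point will play, and then link
the points by perfect matchings between levels. A few copies are left one
element short, and these take up the remaining points.

\begin{proof}[Proof of Theorem~\ref{thm:general} (assuming
Lemmas~\ref{lem:cubes} and~\ref{lem:chains})]
Take $C$ large, so that $n$ is large. If $n\ge Cp^2$, apply
Lemma~\ref{lem:chains}. Otherwise $n=\lambda^2E^2$, where $E=d+h\log(2d)$ and
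$\lambda\ge\sqrt C$. Since $E\le(2d)^2$, we have
$\log n\le(2\log\lambda+4)\log(2d)$. Hence
\[
 d+h\log n\le(2\log\lambda+4)E=\frac{2\log\lambda+4}{\lambda}\sqrt n
 \le\frac{\sqrt n}{60},
\]
and Lemma~\ref{lem:cubes} applies.
\end{proof}

\subsection{Standard tools}

Besides Hall's theorem, we use the following facts. We have
$b_n(\ell)=\Theta(n^{-1/2})$ for $|\ell-n/2|\le\sqrt n$, and Hoeffding's
inequality gives, for $u\ge0$,
\begin{equation}\label{eq:tail}
 \sum_{|\ell-n/2|\ge u}b_n(\ell)\le2e^{-2u^2/n}.
\end{equation}
If $\xi$ has mean $\mu$ and is a sum of independent random variables with values
in $[0,u]$, then for $0<\eta\le1$ the Chernoff bound states that
\begin{equation}\label{eq:chernoff}
 \Pr\big(|\xi-\mu|>\eta\mu\big)\le2\exp\big(-\eta^2\mu/(3u)\big).
\end{equation}
By the edge-isoperimetric inequality (see~\cite{Hart}), at least
$|A|(n-\log|A|)$ edges of the hypercube graph leave any non-empty set
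$A\subset\BL n$. Finally, we need two results on prescribed row and column sums.

\begin{thm}[Sinkhorn~\cite{Sinkhorn}]\label{thm:sinkhorn}
Take a rectangular matrix with positive entries, and prescribe positive row sums
and positive column sums with the same total. Then these sums can be attained by
multiplying the rows and the columns by positive numbers.
\end{thm}

\begin{thm}[Gandhi, Khuller, Parthasarathy and Srinivasan~\cite{GKPS}]
\label{thm:rounding}
Let $q$ be a function from the edges of a finite bipartite graph to $[0,1]$.
There is a random set $H$ of edges with the following properties.
\begin{enumerate}
\item[(i)] Each edge $g$ lies in $H$ with probability $q(g)$.
\item[(ii)] The degree of each vertex in $H$ is always the floor or the ceiling
of the sum of $q$ over the edges at that vertex.
\item[(iii)] If $S$ is a set of edges with a common endpoint, then
\[
 \Pr(S\subset H)\le\prod_{g\in S}q(g),\qquad
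 \Pr(S\cap H=\es)\le\prod_{g\in S}(1-q(g)).
\]
\end{enumerate}
\end{thm}

For such a set $S$, property (iii) bounds the moment generating function of
$|S\cap H|$ by the one for independent edges. So \eqref{eq:chernoff} holds for
$\xi=|S\cap H|$ with $u=1$; see~\cite{GKPS,PS}.

\section{Weight functions on profiles}\label{sec:profiles}

In this section we prove Lemma~\ref{lem:profiles}. We divide $\beta$ into $p$
parts of equal mass, each an exponential tilt of one function. The logarithm of
that function is not too concave, and this forces a greater tilt to move the
mass a definite distance upwards. The argument is a discrete relative of the
entropic approach to Caffarelli's contraction theorem; compare Chewi and
Pooladian~\cite{CP}.

\begin{proof}[Proof of Lemma~\ref{lem:profiles}]
Put $\theta=10/n$ and $B=\sum_{\ell\in W_n}\beta(\ell)$. By
Theorem~\ref{thm:sinkhorn} there are positive numbers $u_x$ and $y(\ell)$ such
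that the numbers
\[
 g_x(\ell)=u_x\,e^{\theta a(x)\ell}\,y(\ell)\qquad(x\in P,\ \ell\in W_n)
\]
satisfy $\sum_xg_x(\ell)=\beta(\ell)$ and $\sum_\ell g_x(\ell)=B/p$. In
particular $y=\beta/Q$, where $Q(\ell)=\sum_xu_xe^{\theta a(x)\ell}$.

We claim that $Y(\ell)=\ln y(\ell)+\theta\ell^2/2$ is convex on $W_n$. Write
$\Delta^2F(\ell)=F(\ell+1)-2F(\ell)+F(\ell-1)$, and suppose that
$\ell\pm1\in W_n$. The assumption on $\beta$ gives
\[
 \Delta^2\ln\beta(\ell)\ge
 -\ln\Big(1+\frac1\ell\Big)-\ln\Big(1+\frac1{n-\ell}\Big)
 +2\ln\Big(1-\frac1n\Big)\ge-\frac{16}{3n}-\frac2{n-1}\ge-\frac8n .
\]
The numbers $\pi_x=u_xe^{\theta a(x)\ell}/Q(\ell)$ sum to $1$, so
\[
 \Delta^2\ln Q(\ell)
 =\ln\sum_{x,x'}\pi_x\pi_{x'}\cosh\big(\theta(a(x)-a(x'))\big)
 \le\frac{\theta^2s^2}2\le\frac2n .
\]
Thus $\Delta^2Y(\ell)\ge-8/n-2/n+\theta=0$, as claimed.

Let $W'=\{k\in\Z:n/4\le k\le3n/4-s\}$ and $m_x=\sum_{k\in W'}g_x(k+a(x))$. Define
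a probability distribution on $W'$ by $\nu_x(k)=g_x(k+a(x))/m_x$. Expanding the
square in the definition of $Y$, we find that
\[
 \ln\nu_x(k)=c_x+Y(k+a(x))-\theta k^2/2,
\]
where $c_x$ does not depend on $k$. If $a(x)\le a(x')$, then convexity of $Y$
shows that $\nu_{x'}(k)/\nu_x(k)$ is non-decreasing in $k$. Hence $\nu_{x'}$
stochastically dominates $\nu_x$.

Choose $\xi$ uniformly from $(0,1)$, let $k_x$ be the least $k$ with
$\sum_{j\le k}\nu_x(j)\ge\xi$, and put $\tau(x)=k_x+a(x)$. Then $k_x$ has
distribution $\nu_x$, and $\tau$ is an $a$-profile. Each $k_x$ is monotone in
$\xi$, so $\tau$ takes at most $p|W'|\le pn$ values. Let $w$ be the distribution
of $\tau$ multiplied by $\min_xm_x$. Then $N_w(\ell)\le\sum_xg_x(\ell)=\beta(\ell)$
on $W_n$.

Every level of $W_n$ omitted from the sum defining $m_x$ is at distance at least
$n/4-s$ from $n/2$. So $m_x\ge B/p-e^{-n/9}$ by \eqref{eq:tail}, and
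\[
 \sum_{\ell\in W_n}\big(\beta(\ell)-N_w(\ell)\big)=B-p\min_xm_x
 \le pe^{-n/9}\le e^{-n/10}.
\]
This proves the required bounds on $W_n$. Outside $W_n$ we have $N_w(\ell)=0$ and
$\beta(\ell)\le e^{-n/10}$, again by \eqref{eq:tail}.
\end{proof}

\section{Packings}\label{sec:packings}

Fix $P$, $n$ and $X$ as in Lemmas~\ref{lem:cubes} and~\ref{lem:chains}, and put
$M=\lfloor|X|/p\rfloor$, $m=d+2$ and $\bar n=\lfloor n/2\rfloor$.

Both constructions move an extreme element of a copy of $P$. This operation
appears in~\cite{GLT} for greatest and least elements. Its extension to
arbitrary posets by means of a special coordinate is due to
Tomon~\cite{TomonPacking}, and we use it in the following form.

Choose a minimal element $x_-$ and a different maximal element $x_+$ of $P$, and
put $j_-=d+1$ and $j_+=d+2$. Start with an embedding of $P$ into $\BL d$. Add
$j_-$ to the image of every $x\ge x_-$, and add $j_+$ to the image of every
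$x\not\le x_+$. The result is an embedding $\psi:P\to\BL m$. A \emph{frame} is an
injection $f:[m]\to[n]$.

\begin{prop}\label{prop:move}
Let $f$ be a frame, and let $c(x)\subset[n]\sm f([m])$, $x\in P$, be sets with
$c(x)\subset c(y)$ whenever $x\le y$. Then $\phi(x)=f(\psi(x))\cup c(x)$ is an
embedding. It remains an embedding after either one of the following changes:
\begin{itemize}
\item $\phi(x_+)$ is replaced by a superset that does not contain $f(j_+)$;
\item $\phi(x_-)$ is replaced by a subset that contains $f(j_-)$.
\end{itemize}
\end{prop}

\begin{proof}
The map $\phi$ preserves order, and $\phi(x)\subset\phi(y)$ implies
$\psi(x)\subset\psi(y)$, so $\phi$ is an embedding. Suppose that
$v\supset\phi(x_+)$ and $f(j_+)\notin v$, and let $x\ne x_+$. If $x<x_+$ then
$\phi(x)\subset v$. Otherwise $f(j_+)\in\phi(x)$, so $\phi(x)\not\subset v$. Also
$v\not\subset\phi(x)$, as $x_+$ is maximal. The second change is dual to the
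first.
\end{proof}

If $[n]\in X$, then $x_+$ is the greatest element of $P$, and its image in any
embedding may be replaced by $[n]$. The same goes for $x_-$ and $\es$.

In each construction we shall define a function $a:P\to\{0,\dots,s\}$ with
$s\le\sqrt n/10$, and use the two particular profiles
\begin{equation}\label{eq:special}
 \tau_+(x)=\bar n-2s+a(x),\qquad\tau_-(x)=\bar n+s+a(x).
\end{equation}
The first lies below the middle level, so that its element $x_+$ can be moved to
levels throughout the upper half of $T_n$. The second plays the dual role.

\subsection{Constructing a packing from random subcubes}

We start the proof of Lemma~\ref{lem:cubes} with a criterion for distinct
representatives. If $\{u,v\}$ is an edge of the hypercube between levels $k$ and
$k+1$, we call $\{u,v\}\cap T_n$ a \emph{cell} of \emph{rank} $k$. Cells of rank
$0$ or $n-1$ have one point and the others have two. Each point of $T_n$ lies in
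exactly $n$ cells.

\begin{prop}\label{prop:hall}
Let $n$ be large and let $S_1,\dots,S_L\subset T_n$, where $L\le|T_n|$. For each
$i$, let $\mu_i$ be a probability distribution on the cells contained in $S_i$.
Suppose that every cell $\sigma$ satisfies
\[
 \sum_i\mu_i(\sigma)=\Big(1\pm\frac1{3n}\Big)\frac{|\sigma|}n .
\]
Then $S_1,\dots,S_L$ have distinct representatives.
\end{prop}

We call the sum on the left the \emph{load} of $\sigma$.

\begin{proof}
By Hall's theorem, it is enough to show that each $A\subset T_n$ contains at most
$|A|$ of the sets $S_i$. Let $B=T_n\sm A$, let $\partial$ be the number of edges
between $A$ and $B$, and let $k=\min\{|A|,|B|\}$. We may assume that $k\ge1$.

At least $k(n-\log k)$ edges of the hypercube leave the smaller of $A$ and $B$,
and at most $\min\{k,2n\}$ of them end at $\es$ or $[n]$. This gives
$\partial\ge k-2n$ if $k\ge4n$, and $\partial\ge k$ if $k<4n$. In both cases
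$\partial\ge k/2$.

The sizes of the cells inside $A$ sum to $n|A|-\partial$. So if $k=|A|$, the
number of sets $S_i$ inside $A$ is at most the total load of these cells, which
is at most $(1+\frac1{3n})(1-\frac1{2n})|A|\le|A|$.

The sizes of the cells meeting $B$ sum to $n|B|+\partial$. So if $k=|B|$, the
number of sets $S_i$ meeting $B$ is at least
$(1-\frac1{3n})(1+\frac1{2n})|B|\ge|B|$. This leaves at most $L-|B|\le|A|$ sets
inside $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubes}]
Put $t=\lceil5\log n\rceil$ and $s=m+ht$. Then $s\le3d+6h\log n\le\sqrt n/10$, and
$p\le2^s$. Let $r(x)\in[h]$ be the size of the largest chain of $P$ with greatest
element $x$, and set $a(x)=|\psi(x)|+(r(x)-1)t$. Apply Lemma~\ref{lem:profiles},
with $n-t$ in place of $n$ and with $\beta=b_{n-t}$, to obtain a weight function
$w$.

Partition $[n]\sm[m]$ into $t$-element sets $E_1,\dots,E_h$ and a set $R$ of size
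$n-s$. Let $R_k$ consist of the first $k$ elements of $R$. For a profile $\tau$
and $x\in P$, define
\begin{align*}
 \phi_\tau(x)&=\psi(x)\cup E_1\cup\dots\cup E_{r(x)-1}\cup R_{\tau(x)-a(x)},\\
 S_\tau(x)&=\{\phi_\tau(x)\cup E:E\subset E_{r(x)}\}.
\end{align*}
Thus $S_\tau(x)$ is a $t$-dimensional subcube inside $T_n$ whose least point has
size $\tau(x)$. If $x<y$, then $r(x)<r(y)$ and $\tau(x)-a(x)\le\tau(y)-a(y)$. By
Proposition~\ref{prop:move}, choosing any one point from each $S_\tau(x)$ gives
an embedding of $P$.

We next compare the loads that $w$ provides with those that
Proposition~\ref{prop:hall} asks for. Let $I_k$ be the sum of $|\sigma|/n$ over
the cells of rank $k$. Then $I_0=I_{n-1}=1$, and $I_k=2^nb_{n-1}(k)$ for the
other ranks. A uniformly random edge of $S_\tau(x)$ has rank $k$ with probability
$b_{t-1}(k-\tau(x))$. Accordingly, put
\[
 \Lambda_k=2^n\sum_\ell N_w(\ell)\,b_{t-1}(k-\ell),\qquad
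 \delta_k=I_k-\Lambda_k .
\]
The convolution of $b_{n-t}$ and $b_{t-1}$ is $b_{n-1}$, and
$\Lambda_0=\Lambda_{n-1}=0$. Hence $0\le\delta_k\le2^ne^{-n/11}$ for all $k$. With
$K=\lceil2^ne^{-n/20}\rceil$ we have $\delta_k/K\le e^{-n/25}$.

A \emph{template} consists of a subset of $T_n$ for each $x\in P$, called its
\emph{slot}, together with a probability distribution on the cells inside each
slot. We use three kinds.
\begin{itemize}
\item An \emph{ordinary} template with profile $\tau$ has the slots $S_\tau(x)$,
each with the uniform distribution on its edges.
\item The \emph{upward} template is obtained from the ordinary one with profile
$\tau_+$ by enlarging the slot of $x_+$ to
$\{v\supset\phi_{\tau_+}(x_+):j_+\notin v\}$. This slot contains a cell of each
rank $k\ge n/2$. For each such $k$ we give one cell of rank $k$ mass
$\delta_k/K$. The remaining mass is spread evenly over the edges of
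$S_{\tau_+}(x_+)$.
\item The \emph{downward} template is obtained in the same way from $\tau_-$, by
enlarging the slot of $x_-$ to
$\{v\subset\phi_{\tau_-}(x_-)\cup E_1:j_-\in v\}$ and using the ranks $k<n/2$.
\end{itemize}
By Proposition~\ref{prop:move}, one point from each slot of a template always
gives an embedding. In particular, the slots of a template are disjoint. So one
template contributes at most $1/(t2^{t-1})+e^{-n/25}\le n^{-5}$ to the load of
any cell.

Take $K$ upward templates, $K$ downward templates, and $M-2K$ ordinary templates
whose profiles are drawn from $w/|w|$. Apply a uniformly random permutation of
$[n]$ to each of them. All of these choices are independent.

The expected total load on rank $k$ is $\kappa\Lambda_k+\delta_k+\zeta_k$, where
$\kappa=(M-2K)/(2^n|w|)$ and $\zeta_k$ is the mass that the upward and downward
templates spread over their subcubes. Both $p|w|$ and $p(M-2K)/2^n$ are
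$1+O(n^{-2})$, and so is $\kappa$. Moreover $\zeta_k\le2pK$, and $\zeta_k=0$
unless $|k-\bar n|\le2s$, in which case $I_k=\Omega(2^n/\sqrt n)$. The expected
total is therefore $(1+O(n^{-2}))I_k$. Permutations act transitively on the cells
of each rank, so each cell $\sigma$ has expected load $(1+O(n^{-2}))|\sigma|/n$.

Apply \eqref{eq:chernoff} with $u=n^{-5}$ and $\eta=1/(4n)$. The failure
probability is $e^{-\Omega(n^2)}$ for each of the $n2^{n-1}$ cells. So we can fix
an outcome in which every load is $1\pm1/(4n)$ times its expectation.

If $[n]\in X$, delete the slot of $x_+$ from one template and use the point $[n]$
in its place. If $\es\in X$, do the same with $x_-$ and $\es$ in another
template. Each load changes by at most $2n^{-5}$, and
$pM-|X\sm T_n|\le|T_n|$ slots remain. Proposition~\ref{prop:hall} gives distinct
representatives for them, and hence $M$ disjoint copies of $P$ in $X$.
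\end{proof}

\subsection{Constructing a packing from chains}

For Lemma~\ref{lem:chains} we need perfect matchings between sparse subsets of
different levels. We obtain them by comparing measures.

Let $G$ be a finite set. A \emph{measure} on $2^G$ is a non-negative function
$\alpha$, and $|\alpha|$ is its total mass. Write $\alpha\preceq\gamma$ if
$|\alpha|=|\gamma|$ and $\alpha(\U)\le\gamma(\U)$ for every up-set
$\U\subset2^G$. This relation is transitive. For a measure $\alpha$ supported on
one level, $U\alpha$ is obtained by dividing the mass at each point equally among
its supersets on the next level up. Similarly $D\alpha$ uses the subsets on the
next level down. Clearly $D\alpha\preceq\alpha\preceq U\alpha$ when these are
defined.

Call a measure \emph{$\eta$-flat} if it is supported on one level and, for some
$c>0$, equals $(1\pm\eta)c$ throughout that level. The operators $U$ and $D$
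preserve $\eta$-flatness.

\begin{prop}\label{prop:flat}
Let $|G|=N$. Suppose that $\alpha$ and $\gamma$ are $\frac1{10N}$-flat measures on
levels $k$ and $k'$ of $2^G$ respectively, where $k<k'$ and $|\alpha|=|\gamma|$.
Then $\alpha\preceq\gamma$.
\end{prop}

\begin{proof}
Replacing $\alpha$ by $U^{k'-k-1}\alpha$ and rescaling, we may assume that
$k'=k+1$ and $|\alpha|=|\gamma|=1$. Each measure is then $1\pm\eta$ times the
uniform distribution on its level, where $\eta=1/(3N)$. Let an up-set $\U$ have
densities $y$ and $y'$ in levels $k$ and $k+1$, and put $\mu=\min\{y,1-y\}$.

We first show that $y'-y\ge\mu/N$, by a standard random path argument. This is
clear if $k=0$. Otherwise, choose independent uniform $k$-sets $u$ and $u'$. Turn
$u$ into $u'$ by exchanging the elements of $u\sm u'$ for those of $u'\sm u$ one
at a time, both in uniformly random order. This takes at most $N/2$ steps. By
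symmetry, given that the $i$th step occurs, it is a uniformly random pair
$(v,v')$ of $k$-sets with $|v\cup v'|=k+1$. If this step leaves $\U$, then
$v\cup v'\in\U$ and $v'\notin\U$, an event of probability $y'-y$. Hence
$\mu/2\le y(1-y)\le(N/2)(y'-y)$, as required.

Now $\alpha(\U)\le y+\eta\mu$ and
$\gamma(\U)\ge y'-\eta\min\{y',1-y'\}\ge y'-\eta(\mu+y'-y)$. Therefore
$\gamma(\U)-\alpha(\U)\ge(1-\eta)(y'-y)-2\eta\mu\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
List $P$ as $x_1,\dots,x_p$ so that $|\psi(x_r)|$ is non-decreasing in $r$. This
list is a linear extension of $P$. Put
\[
 a(x_r)=|\psi(x_r)|+101r,\qquad s=m+101p,\qquad\eps=n^{-3},
\]
and write $b=b_n$. Note that $200<s\le103p\le\sqrt n/10$. For every $a$-profile
$\tau$,
\begin{equation}\label{eq:gap}
 \tau(x_{r+1})-|\psi(x_{r+1})|\ \ge\ \tau(x_r)-|\psi(x_r)|+101 .
\end{equation}

\step{Step 1: choosing the weights.}
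Each copy will have a \emph{type}. There are two special types, $\tau_+$ and
$\tau_-$ from \eqref{eq:special}, and some ordinary types. The latter are also
$a$-profiles, and we regard them as distinct from the special types even if they
agree with them as functions. A pair $(\tau,x)$ of a type and an element of $P$
is \emph{fixed} unless it is $(\tau_+,x_+)$ or $(\tau_-,x_-)$.

Let $\chi(\ell)$ count the fixed pairs $(\tau,x)$ with $\tau$ special and
$\tau(x)=\ell$. Then $\chi\le1$, its values sum to $2p-2$, and it vanishes unless
$|\ell-\bar n|\le2s$. So Lemma~\ref{lem:profiles} applies to
$\beta=(1-2\eps)b-\eps\chi$, whose sum is $1-2p\eps$. From the resulting weight
function discard all profiles of weight less than $n^{-10}$. This lowers
$\sum_\ell N_w(\ell)$ by at most $p^2n\cdot n^{-10}\le n^{-8}$. The surviving
profiles are the ordinary types. Give each special type weight $\eps$.

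The total weight is now $(1+O(n^{-8}))/p$. Multiply all weights by a common
factor $1+O(n^{-8})$ to make the total exactly $M/2^n$, and from now on let $w$
denote the result. Every type has weight at least $n^{-10}/2$. Define
\[
 z(\ell)=b(\ell)-\sum_{(\tau,x)\text{ fixed},\ \tau(x)=\ell}w(\tau),
 \qquad\rho(\ell)=z(\ell)/b(\ell).
\]
Before the rescaling, the sum here lay between $(1-2\eps)b(\ell)-O(n^{-8})$ and
$(1-2\eps)b(\ell)$. Hence
\begin{equation}\label{eq:z}
 \eps\le\rho(\ell)\le1,\qquad z(\ell)=2\eps b(\ell)+O(n^{-8}).
\end{equation}
Call level $\ell$, and its points, \emph{central} if
$|\ell-n/2|\le3\sqrt{n\ln n}$. For a fixed pair $(\tau,x)$ we have
$b(\tau(x))\ge n^{-10}/2$, so $\tau(x)$ is central by \eqref{eq:tail}. In
particular, $\rho=1$ on the non-central levels.

\step{Step 2: choosing the frames.}
For $J\subset[m]$ and an $\ell$-set $v$, let $\pi(\ell,J)$ be the probability that
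a uniformly random frame $f$ has $f^{-1}(v)=J$. This is also the proportion of
$\ell$-sets $v$ with $f^{-1}(v)=J$ for a given $f$. In terms of falling
factorials,
\[
 \pi(\ell,J)=(\ell)_{|J|}\,(n-\ell)_{m-|J|}/(n)_m .
\]
For central $\ell$ this is a product of $m\le\sqrt n$ factors of the form
$\frac12\big(1+O(\sqrt{(\ln n)/n})\big)$, and so $1/n\le2^m\pi(\ell,J)\le n$.

Draw a list of $F=n^{20}2^m$ independent uniformly random frames, treating
repeated entries as different frames. Given a central point $v$, a set
$J\subset[m]$, and $j\in[m]$ and $i\in[n]$, count the frames in the list with
$f^{-1}(v)=J$ and $f(j)=i$. The mean is $F\pi(|v|,J)/|v|$ if $j\in J$ and
$i\in v$. It is $F\pi(|v|,J)/(n-|v|)$ if $j\notin J$ and $i\notin v$. Otherwise it
is zero. The non-zero means are at least $n^{18}$, and there are at most $4^n$
counts. By \eqref{eq:chernoff} we can fix the list so that
\begin{equation}\label{eq:frames}
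 \text{each of these counts is $1\pm n^{-8}$ times its mean.}
\end{equation}
From now on all frames come from this list. Summing over $i$, we see that
$(1\pm n^{-8})F\pi(|v|,J)$ frames have $f^{-1}(v)=J$. Summing over $J$, we see that
$(1\pm n^{-8})F/n$ frames have $f(j)=i$.

\step{Step 3: labelling the points.}
For each type $\tau$ and frame $f$, round $2^nw(\tau)/F$ up or down to an integer
$M_{\tau,f}$, in such a way that these integers sum to $M$. The numbers being
rounded exceed $2^{n/2}$.

A \emph{label} is a triple $\lambda=(\tau,f,x)$ in which $(\tau,x)$ is fixed. Put
\[
 V_\lambda=\{v:|v|=\tau(x),\ f^{-1}(v)=\psi(x)\},\qquad
 q_\lambda=M_{\tau,f}/|V_\lambda| .
\]
With $\ell=\tau(x)$, we have
\[
 q_\lambda=(1\pm2^{-n/2})\frac{w(\tau)}{F\,\pi(\ell,\psi(x))\,b(\ell)}\ge n^{-32}.
\]
By Step 2, the sum of $q_\lambda$ over all labels with $v\in V_\lambda$ is
$1-\rho(|v|)+O(n^{-8})$. So \eqref{eq:z} gives
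\[
 q_*(v):=1-\sum_{\lambda:\,v\in V_\lambda}q_\lambda=(1+O(n^{-5}))\rho(|v|)>0 .
\]
Form a bipartite graph with $T_n$ on one side, and the labels and an extra vertex
$*$ on the other. Join $v$ to $\lambda$ with weight $q_\lambda$ if
$v\in V_\lambda$, and to $*$ with weight $q_*(v)$. Theorem~\ref{thm:rounding} gives
a random partition of $T_n$ into sets $A_\lambda\subset V_\lambda$ and a set $Z$,
where $|A_{(\tau,f,x)}|=M_{\tau,f}$ exactly. The set $Z$ contains every
non-central level of $T_n$.

A \emph{test set} is a set of the form $\{v:u\subset v\subset u',\ |v|=\ell\}$ with
at least $n^{49}$ points. There are at most $n3^n$ test sets and at most $2^n$
labels. Using \eqref{eq:chernoff} with $\eta=n^{-5}$, we can fix the partition so
that
\begin{align}
 |A_\lambda\cap R|&=(1\pm n^{-5})\,q_\lambda|R|
   &&\text{for all $\lambda$ and all test sets $R\subset V_\lambda$,}\label{eq:A}\\
 |Z\cap R|&=(1+O(n^{-5}))\,\rho(\ell)|R|
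   &&\text{for all $\ell$ and all test sets $R$ in level $\ell$.}\label{eq:Z}
\end{align}
Indeed, all the means involved are at least $n^{17}$.

\step{Step 4: linking the labelled points.}
Fix $\tau$ and $f$, and let $G=[n]\sm f([m])$. For each $x$ such that $(\tau,x)$ is
fixed, put $Y_x=\{v\cap G:v\in A_{(\tau,f,x)}\}$. This is a set of $M_{\tau,f}$
points in level $k_x=\tau(x)-|\psi(x)|$ of $2^G$. A subset of $G$ of size
$k_x\pm50$ is comparable with $\Omega(n^{50})$ points of that level, and these
correspond to a test set inside $V_{(\tau,f,x)}$. So by \eqref{eq:A}, both
$U^{50}1_{Y_x}$ and $D^{50}1_{Y_x}$ are $n^{-5}$-flat.

Let $x$ and $x'$ be consecutive among these elements, in the order
$x_1,\dots,x_p$. By \eqref{eq:gap} and Proposition~\ref{prop:flat},
\[
 1_{Y_x}\preceq U^{50}1_{Y_x}\preceq D^{50}1_{Y_{x'}}\preceq1_{Y_{x'}} .
\]
Applied to the up-set generated by a subset of $Y_x$, this is Hall's condition.
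So there is a bijection from $Y_x$ to $Y_{x'}$ that sends each set to a superset.
Following these bijections gives $M_{\tau,f}$ chains, each with one member $c(x)$
from each $Y_x$. As the chain varies, the points $f(\psi(x))\cup c(x)$ run through
$A_{(\tau,f,x)}$ exactly once.

If $\tau$ is ordinary, each chain gives a copy of $P$ by
Proposition~\ref{prop:move}. If $\tau=\tau_+$, each chain gives an \emph{upward
partial copy}, in which $x_+$ has no image yet. Its \emph{key} is $f(j_+)$, and
its \emph{ceiling} is the union of $f([m]\sm\{j_+\})$ and the largest member of
the chain. Any superset of the ceiling that avoids the key completes it to a copy
of $P$. To see this, set $c(x_+)=c(x)$ for a neighbour $x$ of $x_+$ in the list
$x_1,\dots,x_p$, and apply Proposition~\ref{prop:move}. All ceilings lie on one
central level, which is below $\bar n-s<\bar n-200$.

Dually, type $\tau_-$ gives \emph{downward partial copies}. Such a copy has key
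$f(j_-)$, and its \emph{floor} is the smallest member of the chain together with
the key. Any subset of the floor that contains the key completes it. The
complements of the floors also lie on one central level below $\bar n-200$.

\step{Step 5: completing the partial copies.}
If $[n]\in X$, use it to complete one upward partial copy. If $\es\in X$, use it
to complete one downward partial copy. Let $K_+$ and $K_-$ be the numbers of
upward and downward partial copies that remain. Then
\[
 K_\pm=(1+O(n^{-8}))\eps2^n,\qquad|Z|-K_+-K_-=|X|-pM\ge0 .
\]
It remains to complete these copies with distinct points of $Z$.

Let $Z_\ell$ be the part of $Z$ in level $\ell$, for $1\le\ell\le n-1$. Define
$\theta_+(\ell)\in[0,1]$ by filling these levels from the top: $\theta_+$ is $1$
above some level and $0$ below it, and $\sum_\ell\theta_+(\ell)|Z_\ell|=K_+$.
Define $\theta_-$ likewise from the bottom, with total $K_-$. Since
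$|Z|\ge K_++K_-$, we have $\theta_++\theta_-\le1$. By \eqref{eq:z} and
\eqref{eq:Z},
\[
 \sum_{k\ge\ell}|Z_k|=2\eps2^n\Big(\sum_{k\ge\ell}b(k)+O(n^{-4})\Big).
\]
The sum on the right is $\frac12+\Omega(n^{-1/2})$ for $\ell=\bar n-2$, and
$\frac12-\Omega(n^{-1/2})$ for $\ell=\bar n+2$. Hence $\theta_+$ vanishes below
$\bar n-2$, and $\theta_+(\bar n+2)=1$.

For a set $I$ of remaining partial copies, let $\Gamma(I)$ be the set of points of
$Z$ that complete at least one of them. We claim that if all members of $I$ are
upward, then
\begin{equation}\label{eq:final}
 |I|\le\sum_{v\in\Gamma(I)}\theta_+(|v|).
\end{equation}
To prove this we compare two measures on $2^{[n]\sm\{i\}}$ for each $i\in[n]$.

Let $\alpha_i(v)$ be the number of remaining upward partial copies with key $i$
and ceiling $v$. By Step 2, $|\alpha_i|=(1+O(n^{-8}))K_+/n$. Spread the unit mass
of each such copy evenly over the sets obtained by adding to its ceiling $50$ new
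elements from outside the image of its frame. This gives a measure
$\alpha_i'\succeq\alpha_i$ on a central level below $\bar n-150$.

Consider a point $v\not\ni i$ of that level. A frame $f$ contributes to
$\alpha'_i(v)$ only if $f(j_+)=i$ and $f^{-1}(v)=[m]\sm\{j_+\}$. By
\eqref{eq:frames}, the number of such frames is independent of $v$ up to a factor
$1\pm n^{-8}$. By \eqref{eq:A}, the contribution of each of them is independent of
$v$ and $f$ up to a factor $1+O(n^{-5})$. Here we use that the numbers
$M_{\tau_+,f}$ differ by at most $1$, and that the copy already completed by
$[n]$, if any, alters a count of size $\Omega(n^{17})$ by at most $1$. Thus
$\alpha'_i$ is $O(n^{-5})$-flat.

Next put $\gamma_i(v)=1_Z(v)\,\theta_+(|v|)/(n-|v|)$ for $v\in T_n$ with
$i\notin v$, and $\gamma_i(v)=0$ otherwise. Then
\begin{equation}\label{eq:shares}
 \sum_i\gamma_i(v)=\theta_+(|v|)\qquad(v\in Z),
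\end{equation}
so $\sum_i|\gamma_i|=K_+$. Let $\gamma_i'\preceq\gamma_i$ be obtained by moving the
mass on each level down to level $\bar n-100$ with the operator $D$. After $50$
steps, the mass from level $\ell$ that reaches a point $u$ is proportional to
\[
 |\{v\in Z_\ell:u\subset v\subset[n]\sm\{i\}\}| .
\]
If $\ell$ is central, \eqref{eq:Z} applies to this count, and otherwise $Z_\ell$
is the whole level. So each value of $\gamma_i'$ is $1+O(n^{-5})$ times what it
would be with $\rho(|v|)$ in place of $1_Z(v)$. By symmetry, the latter value
depends neither on the point nor on $i$. Thus $\gamma'_i$ is $O(n^{-5})$-flat and
$|\gamma_i|=(1+O(n^{-5}))K_+/n$.

We now make the masses agree exactly. The differences
$\Delta_i=|\alpha_i|-|\gamma_i|$ are $O(n^{-6}K_+)$ and sum to zero. For each
$i<n$, by \eqref{eq:Z}, there are $\Omega(K_+/\sqrt n)$ points of $Z_{\bar n+2}$
that contain neither $i$ nor $n$. Add $\Delta_i$ to $\gamma_i$, spread evenly over
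these points, and subtract the same amounts from $\gamma_n$. In total, each value
changes by $O(n^{-4})$, and each value that changes was at least $1/n$. So the
new $\gamma_i$ are measures, they still satisfy \eqref{eq:shares}, and the
corresponding $\gamma_i'$ are $O(n^{-3})$-flat. Now $|\gamma_i|=|\alpha_i|$ for
every $i\in[n]$, and Proposition~\ref{prop:flat} gives
\[
 \alpha_i\preceq\alpha_i'\preceq\gamma_i'\preceq\gamma_i .
\]
Apply this to the up-set of $2^{[n]\sm\{i\}}$ generated by the ceilings of the
members of $I$ with key $i$. It shows that there are at most
$\gamma_i(\Gamma(I))$ such members. Summing over $i$ and using \eqref{eq:shares}
proves \eqref{eq:final}.

The estimates \eqref{eq:z}--\eqref{eq:Z} keep their form when all sets are
replaced by their complements. So the same argument, applied to the complements
of the floors, gives \eqref{eq:final} for sets of downward partial copies, with
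$\theta_-$ in place of $\theta_+$. As $\theta_++\theta_-\le1$, adding the two
inequalities shows that $|I|\le|\Gamma(I)|$ for every set $I$ of remaining partial
copies. By Hall's theorem they can be completed by distinct points of $Z$. This
gives $M$ disjoint copies of $P$ in $X$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

Let $P$ have a greatest and a least element, and let its size $p\ge2$ be a power
of $2$. Write $n_0(P)$ for the least $n$ such that $\BL n$ has a partition into
copies of $P$.

If $P$ is a chain, then each copy meets the middle level at most once. Hence
$1/p\ge b_n(\lfloor n/2\rfloor)\ge1/(2\sqrt n)$, that is, $n_0(P)\ge p^2/4$. This
well-known bound shows that Theorem~\ref{thm:main} is sharp up to the constant. A
similar count shows that Theorem~\ref{thm:general} is close to the truth for each
individual poset.

\begin{thm}\label{thm:each}
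There is an absolute constant $C$ such that, if $P$ is as above and has
$2$-dimension $d$, then
\[
 \frac{d^2}{2\ln(2p)}\le n_0(P)\le Cd^2\log^2(2d).
\]
\end{thm}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:general}, since $h\le d+1$. A copy
of $P$ lies in the interval between its least and greatest members, and this
interval is a Boolean lattice, so its dimension is at least $d$. Hence each copy
has a point whose size differs from $n/2$ by at least $d/2$. If the copies
partition $\BL n$, then \eqref{eq:tail} gives $1/p\le2e^{-d^2/(2n)}$, which is
the lower bound.
\end{proof}

The two bounds differ by a factor $O(\log^3p)$. The lower one has the right order
for $P=\BL d$, while for chains $n_0(P)$ has order $d^2$. The logarithms in the
upper bound come from the subcubes in the proof of Lemma~\ref{lem:cubes}, and we
know of no poset that needs them.

\begin{qn}
Is $n_0(P)=O(d^2)$, where $d$ is the $2$-dimension of $P$?
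\end{qn}

We have not tried to optimise the constant in Theorem~\ref{thm:main}. With
Stirling's formula, the count above gives $n_0(P)\ge(2/\pi-o(1))p^2$ for chains,
and it may be that nothing is asymptotically worse.

\begin{qn}
Is $n_0(P)\le(2/\pi+o(1))|P|^2$ as $|P|\to\infty$?
\end{qn}

\end{document}
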